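# Self-Recovery of Inversion after Arbitrary Signal Overload in a Three-Level Traveling-Wave Quantum Amplifier with Bistable Resonator Pumping

Claude

*Autonomous unpublished manuscript*

Necessary and sufficient conditions are obtained for a bistably pumped three-level amplifier to recover its inversion after every saturating signal, whatever its time dependence. For arbitrary spin-lattice relaxation rates, an abrupt step decides the safety of all signals of no greater intensity, and an algebraic inequality decides the safety of signals of unlimited intensity. For equal rates and a pump-to-signal frequency ratio of at least four, the threshold pump power is found in closed form. It remains exact when the signal varies arbitrarily along the crystal. This threshold grows as the square of the cooperativity, whereas the stationary branches suggest linear growth. At large cooperativity it nevertheless lies inside the bistability interval.

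A high-Q pump resonator lowers the power needed to invert a paramagnetic crystal, but it also makes the pumping bistable. The resulting branching of the inversion was observed in an andalusite maser [2]. Its theory rests on the mean-field model of absorptive bistability [3] and on Drummond's adiabatic equation [4]. The same mechanism has since been studied for two-level spin ensembles in microwave cavities [5, 6].

Makovetskii [1] added saturation by the signal. For equal relaxation rates and a uniform signal, he found the stationary states and classified their behavior under slow scanning of the signal intensity. In that classification, an overload is irreversible throughout the interval where the unsaturated amplifier is bistable, and self-recovery begins above this interval. The closeness of the inverted state to the separatrix at high Q was pointed out in [7]. Collapse under a modulated signal was illustrated in [8, Appendix C].

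Real interference need not be slow, and a fast change of a parameter can switch a system without any bifurcation [9]. Pulse switching is well understood for systems that are monotone in both state and input [10]. For those systems the stationary diagram determines the least dangerous amplitude. As shown below, the amplifier generally lacks this property. Which signal is then the most dangerous? What is the least pump power that protects against all signals? The purpose of this work is to answer both questions exactly.

## 1. Subject of the study

The physical assumptions are those of [1]. The pump acts on the transition $E_1\leftrightarrow E_3$ and the signal on $E_1\leftrightarrow E_2$. There is no detuning, the level splittings are small compared with the thermal energy, and the uniform pump field follows the populations adiabatically.

We use the following notation:

- $D$ is the population difference of the pump transition, divided by its thermal value;
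- $K$ is the inversion coefficient;
- $C$ is the cooperativity and $P=Y^2$ is the normalized input pump power;
- $J$ is the normalized signal intensity;
- $L=\Omega_P/2\Omega_S$, where $\Omega_P$ and $\Omega_S$ are the pump and signal frequencies.

A *signal* is any bounded measurable function $J(\tau)\ge0$ that vanishes after a finite time. In Sections 3–6 the signal is uniform along the crystal, and the relaxation rates $w_P,w_S,w_F>0$ of the pump, signal and idler transitions are arbitrary. The unit of time is fixed by

$$2w_P+\frac{2w_Fw_S}{w_F+w_S}=1 .$$

The model of [1] is the case $w_P=w_S=w_F=1/3$.

## 2. Amplifier without a signal

Put

$$c=\frac1{2C},\qquad g(D)=\frac{PD}{(1+2CD)^2},\qquad f(D)=1-D-g(D).$$

The function $f$ is strictly convex on $(-c,1/C)$ and strictly concave on $(1/C,\infty)$. At $J=0$ the stationary states obey Drummond's equation $f=0$, that is,

$$P=\Pi_0(D):=\frac{(1-D)(1+2CD)^2}{D}.$$

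For $C>4$, the function $\Pi_0$ has a local minimum $P_\downarrow$ at $\delta_-$ and a local maximum $P_\uparrow$ at $\delta_+$, where

$$\delta_\pm=\frac{1\pm\sqrt{1-4/C}}4,\qquad P_{\uparrow,\downarrow}=\frac{C^2+10C-2\pm\sqrt{C(C-4)^3}}2. \tag{1}$$

We assume throughout that $P_\downarrow<P<P_\uparrow$. Then $f$ has three simple zeros,

$$0<d_1<\delta_-<d_2<\delta_+<d_3<1,\qquad d_1d_2d_3=c^2,\qquad d_3>1/C .$$

The zero $d_1$ gives the high-inversion operating state $A$, and $d_3$ gives the low-inversion state $B$. The amplifier always starts at $A$. It *recovers* from a signal if it tends to $A$ as $\tau\to\infty$.

## 3. Equations of motion of the saturated amplifier

Let $s=1/2L$ and $k=K/4L$. The net population fluxes between the levels are

$$\Phi_{13}=\tfrac12g+w_P(D-1),\qquad \Phi_{12}=-w_S(2k+s)-Jk,\qquad \Phi_{23}=w_F(D+2k-1+s).$$

The balance equations are

$$\dot D=-2\Phi_{13}-\Phi_{12}-\Phi_{23},\qquad 2\dot k=\Phi_{13}+2\Phi_{12}-\Phi_{23}. \tag{2}$$

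For equal rates these are equations (20), (21) of [1]. The phase space is $D>-c$.

It is useful to introduce

$$q=D+k,\qquad y=D+4k .$$

Signal-induced transitions conserve $q$, and pump-induced transitions conserve $y$. Define also

$$D_*=1-s\Big(1+\frac{w_S}{w_F}\Big),\qquad \theta_J=\frac{w_F}{2w_F+2w_S+J},\qquad \nu_J=J+2w_S-2w_F,$$

$$\beta_J=4w_F(\theta_0-\theta_J),\qquad \Delta_J(D)=f(D)+\beta_J(D_*-D),$$

$$\psi(D)=D+\frac{\Delta_\infty(D)}{4w_F},\qquad H_J=w_F(D-D_*)+(2w_F+2w_S+J)k .$$

Here $\beta_\infty=2w_F^2/(w_F+w_S)$. Substitution in (2) gives

$$\dot q=3w_F[\psi(D)-q],\qquad \dot y=-3H_J, \tag{3}$$

$$\dot D=\tfrac43\dot q+H_J=f(D)-\nu_0\theta_0(D_*-D)+\nu_Jk, \tag{4}$$

$$\dot k=w_F[D_*-\psi(D)]-(w_F+2w_S+J)k. \tag{5}$$

In the variables $(D,y)$ the motion is a gradient flow: $\dot D=-\partial_DV_J$ and $\dot y=-3\partial_yV_J$, with

$$V_J=\int_0^Dg+w_P(D-1)^2+w_S(2k+s)^2+w_F(D+2k-1+s)^2+2Jk^2 .$$

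This potential tends to $+\infty$ at infinity and as $D\to-c$. Along any signal, $\dot V_0\le J^2k^2\le\text{const}\cdot(1+V_0)$, so solutions exist for all times.

The cross derivatives are the constants $\partial_y\dot D=\nu_J/4$ and $\partial_D\dot y=3\nu_J/4$. Checking the two sides of a quadrant gives the usual comparison rule for constant $J$:

- If $\nu_J\ge0$, and $\dot D,\dot y\ge0$ at $(D_0,y_0)$, then $\{D\ge D_0,\ y\ge y_0\}$ is forward invariant.
- If $\nu_J\le0$, and $\dot D\ge0\ge\dot y$ at $(D_0,y_0)$, then $\{D\ge D_0,\ y\le y_0\}$ is forward invariant.

We call this the *quadrant rule*.

## 4. Stationary states and trapping regions

Let $\Gamma$ be the curve $q=\psi(D)$. From (3) and (4),

$$\dot D=H_J=\frac{\Delta_J(D)}{4\theta_J}\ \text{ on }\Gamma,\qquad \dot D=\Delta_J(D)\ \text{ on the line }H_J=0. \tag{6}$$

The stationary states are therefore given by

$$\Delta_J(D)=0,\qquad k=\theta_J(D_*-D). \tag{7}$$

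This extends the renormalized Drummond equation of [1] to arbitrary rates. There are at most three such states, so at constant $J$ every trajectory of the gradient flow converges to one of them. A state with $\Delta_J'<0$ is a nondegenerate minimum of $V_J$ and is asymptotically stable.

We assume that $A$ is inverted, which means $d_1<D_*$. We also exclude the single pump value, if any, at which $d_2=D_*$. At $A$,

$$q=q_A=\psi(d_1)=d_1+\theta_0(D_*-d_1)\in(d_1,D_*).$$

Like $f$, the function $\psi$ is first convex and then concave. It tends to $+\infty$ as $D\to-c$, and

$$\psi'(d_2)=1-\theta_0+\frac{f'(d_2)}{4w_F}>0 .$$

Hence on $(-c,d_2]$ the derivative $\psi'$ changes sign exactly once, from negative to positive.

We shall use Nagumo's theorem [11]: a closed set is forward invariant under a locally Lipschitz vector field if the field lies in the tangent cone of the set at each of its points. Invariance for every constant $J\in[0,M]$ extends to piecewise constant signals, and by approximation to all signals with $J\le M$.

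Call such a set a *trap* if it contains $A$ and lies in $D\le e$ for some $e<d_2$. A trap guarantees recovery, because $A$ is its only stationary state at $J=0$.

To construct traps, take $e\in(d_1,d_2)$ and a level $h$ with

$$\max\{q_A,e,\psi(e)\}\le h\le D_* .$$

Let $a\le d_1$ be the smallest solution of $\psi(a)=h$. Then $\psi\le h$ on $[a,e]$, and $\psi>h$ on $(-c,a)$. At the point $(D,q)=(a,h)$, the function $H_0$ takes the value $\eta=f(a)/4\theta_0\ge0$. Define

$$R(h,e)=\begin{cases}\{q\le h,\ a\le D\le e,\ k\ge0\},&\nu_0\le0,\\[2pt] \{q\le h,\ -c<D\le e,\ H_0\le\eta\},&\nu_0>0.\end{cases}$$

This set contains $A$. **For every $J\ge0$, the flow can leave $R(h,e)$ only through the side $D=e$.** The other sides are checked as follows.

- On $q=h$ we have $D\in[a,e]$, so $\dot q\le0$.
- On $k=0$, when $\nu_0\le0$, equation (5) gives $\dot k\ge w_F(D_*-h)\ge0$.
- On $D=a$, when $\nu_0\le0$, we have $0\le k\le h-a$. Then (4) gives $\dot D=\eta+\nu_0(k-h+a)+Jk\ge0$.
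- On $H_0=\eta$, when $\nu_0>0$, we have $D\le a$, $q\le h\le\psi(D)$ and $k>0$. Therefore
$$\dot H_0=-\tfrac13\nu_0\dot q-(w_F+2w_S)(H_0+Jk)\le0 .$$

Now suppose that

$$\boxed{\ \Delta_\infty(e)\le0\quad\text{for some }e\text{ with }q_A\le e\le\min(D_*,d_2).\ } \tag{8}$$

Then $e<d_2$, since $d_2\ne D_*$. Also $\psi(e)\le e$, so we may take $h=e$. On the side $D=e$,

$$\dot D=\Delta_\infty(e)+w_F(e-D_*)+\nu_Jk\le0,$$

because there either $k=0$, or $k<0$ and $\nu_J>0$. Thus under (8) the set $R(e,e)$ is a trap for signals of every intensity. If $d_2>D_*$, condition (8) holds with $e=D_*$.

## 5. Signals of limited intensity

Apply the step $J\equiv M>0$ to the state $A$, and let $D_M$ be the limiting value of $D$. We say that the step *overturns* the inversion if $D_M>d_2$.

**Result 1.** *The amplifier recovers from every signal with $J\le M$ if and only if the step $M$ does not overturn the inversion. If it does, some signal with $J\le M$ leaves the amplifier converging to $B$.*

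If $d_2>D_*$, the trap just found contains all trajectories, including that of the step. We therefore assume $d_2<D_*$.

**The step overturns the inversion.** The signs of the two terms of $\Delta_J$ show that its zeros to the right of $d_2$ lie between $d_3$ and $D_*$.

Suppose first that $d_3<D_*$. By concavity, $\Delta_J$ has exactly one zero in $[d_3,\infty)$, and its slope there is negative. These zeros form a continuous branch of stable states for $0\le J\le M$, joining $B$ to the limit of the step. By compactness their basins contain balls of a common radius. Hold $J=M$ long enough, and then lower it to zero in finitely many sufficiently small and sufficiently long stages. This carries the system into the basin of $B$.

Suppose next that $d_3\ge D_*$. The limit of the step is either $B$ itself or a point of $\Gamma$ with $f(D_M)>0$. In the latter case apply the quadrant rule at $J=0$, using (6). If $\nu_0\le0$, take this point as the vertex. If $\nu_0>0$, take the point of $H_0=0$ with the same $D$, which has smaller $y$.

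In both cases the motion from the limit of the step keeps $D\ge D_M>d_2$, so it converges to $B$. The basin of $B$ is open. Hence a sufficiently long rectangular pulse of height $M$ leads to $B$.

**The step does not overturn the inversion.** Since $\Delta_M>0$ on $(-c,d_1]$ and at $d_2$, the zero $D_M$ lies in $(d_1,d_2)$. Let $e$ be the largest zero of $\Delta_M$ in this interval. Let $N$ be the corresponding stationary state, with coordinates $k_e>0$, $q_e=\psi(e)<D_*$ and $y_e$. By (4),

$$\dot D=\nu_Jk-\nu_Mk_e\qquad\text{on }D=e. \tag{9}$$

We construct a trap for $J\le M$ in each of three cases.

*(i) $\nu_M\le0$.* Take the quadrant $\{D\le e,\ y\ge y_e\}$, in which $k\ge k_e>0$. On $D=e$, equation (9) gives $\dot D\le\nu_M(k-k_e)\le0$. On $y=y_e$,

$$\dot y\ge-3H_M=\tfrac34\nu_M(D-e)\ge0 .$$

Stationary states have $y=D_*+(4\theta_J-1)(D_*-D)$. Since $\theta_0>\theta_M\ge1/4$ and $d_1<e$, the quadrant contains $A$.

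*(ii) $\nu_M>0$ and $q_A\le q_e$.* Take $R(q_e,e)$. On its side $D=e$ we have $k\le k_e$. If $k\ge0$, then $\nu_Jk\le\nu_Mk_e$. If $k<0$, then $\nu_0>0$ and so $\nu_Jk<0$. In both cases (9) is nonpositive.

*(iii) $\nu_M>0$ and $q_A>q_e$.* Now $A$ lies on the falling part of $\Gamma$. Consider the bounded region

$$U=\{q_e<q\le q_A,\ D<e,\ q\ge\psi(D)\}.$$

Here $k>0$. Also $H_M>0$, because $H_M$ vanishes at $N$, increases with $q$, and decreases with $D$ at fixed $q$. The left boundary of $U$ is a falling arc of $\Gamma$, on which $\dot q=0$ and $\dot D>0$ under the step. The step trajectory therefore enters the interior of $U$, and $\dot q<0$ while it stays there. It must reach $D=e$ with $q>q_e$, or reach $q=q_e$, or converge to $N$.

The first alternative implies overturn. Indeed, (9) then gives $\dot D>0$, so the trajectory enters $\{D>e,\ y>y_e\}$. It then lies in a quadrant whose vertex is on $H_M=0$ slightly to the right of $N$, where $\Delta_M>0$. The quadrant rule gives $D_M>e$, and hence $D_M>d_2$.

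In the other two alternatives the trajectory is a graph $D=\chi(q)$ over $q_e<q\le q_A$. Remove from $R(q_A,e)$ the points with $q>q_e$ and $D>\chi(q)$. Three parts of the resulting boundary need checking.

- On the graph, replacing $M$ by $J\le M$ leaves $\dot q$ unchanged and lowers $\dot D$ by $(M-J)k\ge0$. The velocity is thus tangent or directed inward. At the endpoint $A$ it is a nonnegative multiple of the tangent to the trajectory.
- On the segment $q=q_e$ joining the graph to $N$, we have $\psi\le q_e$ at both ends and hence throughout. Thus $\dot q\le0$.
- The remaining part of $D=e$ is treated as in (ii).

The set is a trap, which completes the proof of Result 1.

Case (i) has a further consequence. When $M\le2(w_F-w_S)$, the existence of a zero of $\Delta_M$ in $(d_1,d_2)$ already guarantees recovery. For equal rates this range of $M$ is empty.

## 6. Signals of unlimited intensity

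**Result 2.** *For arbitrary relaxation rates, the amplifier recovers from every signal if and only if (8) holds.*

Sufficiency was proved in Section 4. Suppose that (8) fails. Then $d_2<D_*$, and $\Delta_\infty$ is positive at $d_1$ and $d_2$. We show that a high enough step overturns the inversion, so that Result 1 applies.

If $\Delta_\infty>0$ on all of $[d_1,d_2]$, the same holds for $\Delta_M$ at large $M$. The step then has no possible limit with $D\le d_2$.

Otherwise let $e_\infty$ be the largest zero of $\Delta_\infty$ in $(d_1,d_2)$. Failure of (8) gives $\varepsilon=(q_A-e_\infty)/3>0$. On this interval $\Delta_M$ increases uniformly to $\Delta_\infty$, so the quantities $e$ and $q_e$ of Section 5 tend to $e_\infty$. For large $M$ we thus have the geometry of case (iii), with $e<q_e<e_\infty+\varepsilon$.

While the trajectory is in $U$ with $q\ge q_A-\varepsilon$, it has $k\ge\varepsilon$. Therefore

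$$\dot D\ge M\varepsilon-\text{const},\qquad |\dot q|\le\text{const},$$

with constants independent of $M$. For large $M$ it reaches $D=e$ before $q$ has dropped by $\varepsilon$. This is the alternative that implies overturn, and Result 2 follows.

As $P$ increases, $q_A$ and $\Delta_\infty$ decrease while $d_2$ increases. Condition (8) therefore defines a single pump threshold.

This threshold can be compared with the stationary one. If (8) holds, then $e>\theta_0D_*$ and $P/(4C^2e)>g(e)\ge1-D_*$. Recovery from all signals thus requires

$$P>4\theta_0D_*(1-D_*)\,C^2. \tag{10}$$

In contrast, suppose that $c\le D_*$ and

$$P\ge8(1+\beta_\infty D_*)\,C. \tag{11}$$

Then $\Delta_J(c)<0<\Delta_J(0)$, and $\Delta_J'<0$ on $[0,c]$. A stable inverted branch then exists for every $J$, and the stationary diagram shows no overturn. For any fixed rates and frequencies, that diagram underestimates the required power by a factor of order $C$.

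## 7. Explicit threshold for a nonuniform traveling wave

We now take equal rates and let the signal vary along the crystal, $z\in[0,1]$. Then

$$\partial_\tau D=1-D-ZD+Jk,\qquad \partial_\tau y=D_*-y-3Jk,\qquad Z=\frac{P}{(1+2C\bar D)^2}. \tag{12}$$

A bar denotes the average over $z$. Here $D_*=1-1/L$, $\theta_0=1/4$ and $\beta_\infty=1/3$.

A signal is now any bounded measurable $J(z,\tau)\ge0$ of finite duration. This includes every profile produced by amplification, absorption or a backward wave. The square $0\le D,y\le1$ is invariant at each $z$. Once the signal ends, $d\bar D/d\tau=f(\bar D)$. Recovery therefore occurs exactly when $\bar D<d_2$ at that moment, and $\bar D>d_2$ leads to $B$.

Define

$$\boxed{\ d=\frac{\sqrt{D_*^2+12/C^2}-D_*}{6},\qquad P_c=\frac{(1-d)(1+2Cd)^2}{d}.\ } \tag{13}$$

**Result 3.** *Let $L\ge2$, $C>4$ and $P_\downarrow<P<P_\uparrow$. The amplifier recovers from every signal $J(z,\tau)$ if and only if $P\ge P_c$. If $P<P_c$, there are $M$ and $T$ such that every signal with $J\ge M$ on $[0,T]$ and $J=0$ afterwards leads to $B$.*

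Put

$$\xi=\frac{D_*}4,\qquad \kappa=\frac34+\xi=1-\frac1{4L},\qquad r=\xi+\frac34d,\qquad \gamma=1-d .$$

Then $dr=c^2$, $q_A=\xi+\tfrac34d_1$, and

$$\partial_\tau q=\kappa-q-\tfrac34ZD. \tag{14}$$

The assumptions give $d<1/12$ and $r>\xi\ge1/8>c$. Since $d<c<\delta_-$ and $P_c=\Pi_0(d)$,

$$P\ge P_c\iff d_1\le d\iff q_A\le r .$$

**Overturn for $P<P_c$.** We first show that $\Delta_\infty>0$ on $[q_A,d_2]$. At a point $x>0$, this inequality is equivalent to $P<\Pi_\infty(x)$, where

$$\Pi_\infty(x)=\frac{4(\kappa-x)(1+2Cx)^2}{3x}=\Pi_0(x)+\frac{(D_*-x)(1+2Cx)^2}{3x}.$$

It holds at $d_2$ because $d_2<1/2\le D_*$. It holds at $q_A$ because $\Delta_\infty(q_A)=g(d_1)-g(q_A)$, which has the sign of $d_1q_A-c^2>0$.

Let $C\ge5$. Since $\kappa\ge7/8$, the local minimum of $\Pi_\infty$ lies at

$$x=\frac1{C\big(1+\sqrt{1-4/(\kappa C)}\big)}<\frac{0.8}C .$$

On the other hand,

$$Cq_A>Cr=\frac{CD_*+\sqrt{C^2D_*^2+12}}8>0.84 .$$

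To the right of its local minimum, $\Pi_\infty$ first rises and then falls. Its least value on $[q_A,d_2]$ is therefore attained at an endpoint and exceeds $P$.

Let $4<C<5$. The function $(\tfrac12-x)(1+2Cx)^2/x$ decreases for $x>0$, and $\delta_+<0.37$. For $0<x\le\delta_+$ we obtain

$$\Pi_\infty(x)-P_\downarrow\ge\frac{(\frac12-\delta_+)(1+2C\delta_+)^2}{3\delta_+}=\frac43C(1-\delta_+)^2>\frac C2>P_\uparrow-P_\downarrow .$$

So $\Pi_\infty>P$ in this case as well.

Consequently the solution of $\dot x=\tfrac34\Delta_\infty(x)$ with $x(0)=q_A$ exceeds $d_2$ at some time $T>0$. This is immediate if $q_A>d_2$. From (12),

$$\partial_\tau k=-(1+J)k+\tfrac14(ZD-1/L).$$

Hence $J\ge M$ implies $|k|\le\tfrac14e^{-M\tau}+(P+1)/4M$. Averaging (14) gives

$$\frac{d\bar q}{d\tau}=\tfrac34\Delta_\infty(\bar q)+O(|\bar k|).$$

By Gronwall's inequality, $\bar D(T)\to x(T)>d_2$ as $M\to\infty$, uniformly over such signals. This proves the overturn.

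**Recovery for $P\ge P_c$.** We have $r\le c^2/d_1=d_2d_3<d_2$, so it suffices to prove that $\bar D\le r$ at all times. By continuous dependence on $P$, we may assume $P>P_c$.

The planar trap cannot simply be averaged, because parts of the crystal may lose their inversion while others retain it. We use instead

$$m=\max(q,D),\qquad \varphi=\max\Big(m,\frac{3m+\xi}4\Big),\qquad \mu=\bar\varphi\ge\bar D .$$

Initially $\mu=q_A<r$. We estimate $\dot\mu$ on any initial time interval on which $\mu\le r$.

Let $Z_c(x)=P_c/(1+2Cx)^2$. From $dr=c^2$,

$$Z_c(x)=\frac{\gamma(r+c)^2}{r(x+c)^2},\qquad xZ_c(x)-\gamma=\frac{\gamma(x-d)(r-x)}{(x+c)^2}. \tag{15}$$

Write $\tilde Z=Z_c(\bar D)$ and $Z_r=Z_c(r)=\gamma/r$, so that $Z\ge\tilde Z\ge Z_r$. Since $\gamma>11/12$ and $1<r/\xi<3/2$,

$$\frac1L<\frac{11}{18}<Z_r\xi<1. \tag{16}$$

In particular $1-D_*-ZD_*<0$. By (12), the bounds $D\le D_*$ and $y\le D_*$ therefore persist at every $z$.

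These bounds give $\varphi\le\xi+\tfrac34D$ everywhere. Where $m\le\xi$, we have the stronger bound $\varphi\le\xi$. Averaging yields

$$0\le I:=\int_{m\le\xi}D\,dz\le\bar D-d+\tfrac43(r-\mu). \tag{17}$$

For almost every $\tau$, the derivative of $\varphi$ equals that of a linear function attaining the maximum. Put $G=\kappa-\varphi-\tfrac34\tilde ZD$. There are four cases.

- If $m>\xi$ and $k\ge0$, then $\varphi=q$, and (14) gives $\partial_\tau\varphi\le G$.
- If $m>\xi$ and $k<0$, then $\varphi=D$ and $\partial_\tau\varphi\le1-D-\tilde ZD\le G$. The last step uses $\tilde ZD>1/L$, which follows from (16).
- If $m\le\xi$ and $k<0$, then $\partial_\tau\varphi\le\tfrac34(1-D-\tilde ZD)=G-\tfrac34\xi$.
- If $m\le\xi$ and $k\ge0$, then $\partial_\tau\varphi\le\tfrac34(\kappa-q-\tfrac34\tilde ZD)=G+\tfrac3{16}(\tilde ZD-1)$. Here $D\le\xi$, so (16) bounds the last term by $\tfrac3{16}(\tilde Z-Z_r)D$.

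Integrating over $z$ and using $\kappa-r=\tfrac34\gamma$, we find

$$\dot\mu\le r-\mu-\tfrac34(\bar D\tilde Z-\gamma)+\tfrac3{16}(\tilde Z-Z_r)I. \tag{18}$$

Suppose $d\le\bar D\le r$. Since $c<r$, equation (15) gives

$$(\bar D-d)(\tilde Z-Z_r)=\frac{r+\bar D+2c}{r}\,(\bar D\tilde Z-\gamma)\le4(\bar D\tilde Z-\gamma).$$

Together with (17) and (18), this yields $\dot\mu\le(1+P_c/4)(r-\mu)$.

Suppose instead $\bar D<d$. By (17), both $I$ and $d-\bar D$ are at most $\tfrac43(r-\mu)$. The function $xZ_c(x)$ has Lipschitz constant $P_c$ on $x\ge0$ and equals $\gamma$ at $d$. Thus in both cases

$$\dot\mu\le\big(1+\tfrac54P_c\big)(r-\mu).$$

The difference $r-\mu$ cannot reach zero in finite time. Hence $\bar D<r$ always, which proves Result 3.

## 8. Discussion of the results

Under the assumptions of Section 7, the threshold can be written as

$$P_c=(1-d)\big[C^2(D_*+7d)+4C\big].$$

At $P=P_\uparrow$ we have $d_1=c^2/\delta_+^2$. The threshold therefore lies inside the bistability interval exactly when $r<\delta_+^2$. For fixed $L$ and large $C$,

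$$P_c=\Big(1-\frac1L\Big)C^2+4C+O(1),\qquad P_\uparrow=C^2+2C+O(1).$$

Compared with pumping above the bistability interval, the fraction of power that can be saved with no risk of overturn tends to exactly $1/L$.

At large $C$, the stationary threshold is the local minimum of $\Pi_\infty$:

$$P_{\rm st}=\tfrac43P_\downarrow(\kappa C)\sim\tfrac{32}3\kappa C ,$$

where $P_\downarrow(\kappa C)$ denotes (1) with $C$ replaced by $\kappa C$. Region II of [1], the interval $P_\downarrow<P<P_\uparrow$, then splits into three parts.

- For $P_\downarrow<P<P_{\rm st}$, the upper branch ends at a finite $J$. This is the behavior described in [1].
- For $P_{\rm st}\le P<P_c$, the upper branch is stable for every $J$, but a strong pulse with a steep front overturns it irreversibly.
- For $P_c\le P<P_\uparrow$, the low-inversion state exists, but no signal can leave the amplifier in it.

For $L=2$ and $C=20$, the formulas give

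$$P_\downarrow\approx156,\qquad P_{\rm st}\approx181,\qquad P_c\approx292,\qquad P_\uparrow\approx442 .$$

For the example $L=2$, $C=5$ of [1], they give $r\approx0.169$ and $\delta_+^2\approx0.131$. The protected interval is absent there, in agreement with that paper.

The two scalings have a simple origin. Under a slow signal, $D$ stays of order $1/C$ or less, and the crystal can absorb a pump flux $g$ of up to $P/8C$. A steep front discharges the stored inversion into the ground level and raises $D$ to about $D_*/4$. The crystal then suppresses the resonator field, and the absorbed flux falls to order $P/C^2$.

These statements concern the adiabatic balance equations, whose physical validity requires $J\ll T_1/T_2$, the ratio of the longitudinal and transverse relaxation times. Detuning and nonuniformity of the pump are not included. Nonuniform signals have been treated only for equal rates and $L\ge2$.

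## 9. Conclusions

The self-recovery problem has been solved for signals of arbitrary time dependence. For any three relaxation rates, a single step tests all signals below a given intensity, and inequality (8) tests all signals without an intensity limit. For equal rates and $L\ge2$, the exact threshold within the bistability interval is (13), for any distribution of the signal along the crystal. At high cooperativity, stability of the inverted branch at every signal level does not ensure recovery, and monostable pumping is not required for it.
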